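\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\pd}{\partial}
\newcommand{\hk}{\hat{k}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\| #1 \|}

\begin{document}

\title{A Short Proof of the Blow-Up Criterion\\
for Schr\"odinger Flow Near Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gustafson, Kang and Tsai proved that an equivariant Schr\"odinger flow
from $\R^2$ to $\Sp^2$ with nearly minimal energy stays near the family
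of harmonic maps, and that its $\dot H^2$ norm can blow up only through
collapse of the length scale. We give a short proof of their theorem, for
every degree and for the same class of solutions. It rests on two
pointwise inequalities and the $L^4$ Strichartz estimate for the free
Schr\"odinger equation.
\end{abstract}

\tableofcontents

\section{Introduction and main result}
\label{sec:intro}

A map $u(x,t)$ from $\R^2\times[0,T)$ into the unit sphere
$\Sp^2\subset\R^3$ evolves by the Schr\"odinger flow if
\begin{equation}
\label{eq:flow}
  u_t=u\times\Delta u,\qquad u(x,0)=u_0(x).
\end{equation}
The associated {\it energy}, $\sE(u)=\frac12\int_{\R^2}|\nabla u|^2dx$, is
scale invariant, so its conservation does not by itself prevent a
solution from concentrating.

Let $\hk=(0,0,1)^T$, let $R:=\hk\times{}$ be the generator of rotations
about $\hk$, and let $(r,\theta)$ be polar coordinates. For an integer
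$m\neq0$ we work in the class of $m$-equivariant maps
\[
  \Sigma_m:=\{\,u=e^{m\theta R}v(r):\R^2\to\Sp^2 \;|\;
  \sE(u)<\infty,\ v(0)=-\hk,\ v(\infty)=\hk\,\}.
\]
To such a map we attach the vector field
\begin{equation}
\label{eq:W}
  W:=v_r-\frac{|m|}{r}(\hk-v_3v),
\end{equation}
which is orthogonal to $v$. Expanding $|W|^2$ gives
\begin{equation}
\label{eq:density}
  |\nabla u|^2=|v_r|^2+\frac{m^2}{r^2}(1-v_3^2)
  =|W|^2+\frac{2|m|}{r}(v_3)_r,
\end{equation}
and hence the Bogomolny identity
\begin{equation}
\label{eq:bog}
  \sE(u)=4\pi|m|+\pi\int_0^\infty|W|^2\,r\,dr .
\end{equation}
The energy is therefore least when $W=0$. This is the case for the
harmonic maps
\[
  Q^{s,\al}:=e^{(m\theta+\al)R}h(r/s),\qquad s>0,\quad\al\in\R,
\]
where
\[
  h=(h_1,0,h_3)^T,\qquad h_1=\frac{2}{r^{|m|}+r^{-|m|}},\qquad
  h_3=\frac{r^{|m|}-r^{-|m|}}{r^{|m|}+r^{-|m|}} .
\]

Our purpose is to prove the following theorem of Gustafson, Kang and Tsai
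\cite[Theorem 1.1]{GKT}. Here $\norm{u}_{\dot H^k}=\norm{\nabla^ku}_{L^2}$,
the class $\Sigma_m$ carries the $\dot H^1$ metric, and \eqref{eq:flow}
is understood in the sense of distributions.

\begin{theorem}
\label{thm:main}
For each integer $m\ne0$ there are $\de,C_0,C_1>0$ with the following
property. Let $u\in C([0,T);\dot H^2\cap\Sigma_m)$ solve \eqref{eq:flow},
with constant energy $4\pi|m|+\de_1^2$, where $0\le\de_1<\de$. Then there
are continuous functions $s:[0,T)\to(0,\infty)$ and $\al:[0,T)\to\R$ such
that, for all $t\in[0,T)$,
\begin{equation}
\label{eq:close}
  \norm{u(t)-Q^{s(t),\al(t)}}_{\dot H^1}\le C_0\de_1
\end{equation}
and $s(t)>C_1/\norm{u(t)}_{\dot H^2}$. If $T<\infty$ and
$\norm{u(t)}_{\dot H^2}$ is unbounded as $t\to T^-$, then
\begin{equation}
\label{eq:collapse}
  \liminf_{t\to T^-}s(t)=0 .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
We obtain \eqref{eq:collapse} from the explicit bound
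\begin{equation}
\label{eq:growth}
  \norm{u(t)}_{\dot H^2}\le\frac{C}{s(t)}
  +C\norm{u_0}_{\dot H^2}\exp\Big(C\int_0^t\frac{d\tau}{s(\tau)^2}\Big).
\end{equation}
\item
In \cite{GKT} the inequality \eqref{eq:close} is written as a strict one.
For $\de_1>0$ this is achieved by enlarging $C_0$. For $\de_1=0$ only the
form above can hold, and it is the form quoted in \cite{GKT2}.
\item
The proof in \cite{GKT} uses the scale of the $\dot H^1$-nearest harmonic
map, and ours uses a different one. This makes no difference to the
conclusions about $s$. Indeed
$\int_{|x|<s}|\nabla Q^{s',\al'}|^2dx=4\pi|m|(1+h_3(s/s'))$, so if
$(s,\al)$ and $(s',\al')$ both satisfy \eqref{eq:close}, the triangle
inequality gives $h_3(s/s')=O(\de_1)$, that is, $s/s'=1+O(\de_1)$.
\item
The reflection $\theta\to-\theta$ preserves \eqref{eq:flow} and exchanges
$\Sigma_m$ with $\Sigma_{-m}$. We therefore take $m\ge1$ in all that
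follows.
\end{enumerate}
\end{remark}

Much more is now known about these solutions. They are global for
$m\ge4$ \cite{GKT2}, $m=3$ \cite{GNT} and $m=2$ \cite{BPT}, while for
$m=1$ collapse in finite time does occur \cite{MRR,P}. For $m=1$ the
static estimate behind \eqref{eq:close} holds even without symmetry
\cite{BMS,T,HZ}. None of these results is used here. Apart from basic
facts on Sobolev spaces, we quote only the Strichartz estimate
\eqref{eq:strich}.

The proof has a static half and a dynamic half. In \cite{GKT} the static
half consists of a compactness argument, a construction of the nearest
harmonic map, and coercivity estimates for the linearized operator.
Gustafson, Nakanishi and Tsai \cite[Section 4]{GNT} found a shorter route,
which is the closest to ours. They solve \eqref{eq:W} as an ODE from a
point where $v$ crosses the equator, in a moving frame along $h$, and then
obtain continuous parameters from an orthogonality condition and the
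implicit function theorem. We borrow their idea of integrating outward
from the equator with a continuity argument in $r$. However, we define $s$
and $\al$ at the outset by explicit formulas (for another explicit choice,
see \cite{BT}), and we use a scalar differential inequality for the
distance $|v-h|$. No frame, linearized operator or implicit function
theorem is needed. The outcome is our first pointwise inequality,
\eqref{eq:pointwise1}, which contains all the estimates of $v-h$ that we
use.

For the dynamic half we follow \cite{GKT} in applying Strichartz estimates
to the equation $i\tq_t+\Delta\tq=V\tq$ given by the generalized Hasimoto
transform of Chang, Shatah and Uhlenbeck \cite{CSU}. We write the nonlocal
part of $V$ in the integrated form found in \cite{GNT,BT,BIKT}. The long
step in \cite{GKT} is the estimate of $\nabla\tq$: the differentiated
potential is expanded around the harmonic map and treated term by term,
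which requires second-order elliptic estimates for $v-h$. We do not expand
$V$. Instead we observe a second pointwise inequality,
\[
  |\nabla(V\tq)|\le G\,|\nabla\tq|,
\]
where $G\ge|V|$ contains no second derivatives of $u$. Thus $\nabla\tq$
obeys the same linear estimate as $\tq$, and that step disappears. What
remains is the familiar argument by which a space-time $L^4$ bound
propagates regularity (for Schr\"odinger maps, compare \cite{GK,BIKT,DS}).

Section~\ref{sec:maps} contains the static half of the proof and
Section~\ref{sec:flow} the dynamic half. In Section~\ref{sec:lemmas} we
derive the equation for $\tq$, using only the regularity assumed in
Theorem~\ref{thm:main}, and compare the norms of $\tq$ and $u$.

\medskip\noindent
{\bf Remark on notation:} constants $C$ and $c$ are positive and depend
only on $m$. Functions of $r$ are regarded as radial functions on $\R^2$,
and $\norm{\cdot}_p$ is the norm of $L^p(\R^2)$. We use Minkowski's
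inequality in the form
\begin{equation}
\label{eq:mink}
  \Big\|\int_0^\infty k(\lambda)f(\lambda\,\cdot)\,d\lambda\Big\|_p
  \le\norm{f}_p\int_0^\infty|k(\lambda)|\,\lambda^{-2/p}\,d\lambda .
\end{equation}

\section{Maps with nearly minimal energy}
\label{sec:maps}

Time plays no role in this section. Besides the distance from $u$ to a
harmonic map, we estimate the function
\[
  g:=|W|+\frac{|v+\hk|}{r},
\]
which will control the potential $V$. Since
$1-v_3^2\le2(1+v_3)=|v+\hk|^2$, it follows from \eqref{eq:W} and
\eqref{eq:density} that
\begin{equation}
\label{eq:gradg}
  |\nabla u|\le Cg .
\end{equation}

\begin{theorem}
\label{thm:maps}
Let $u\in\Sigma_m$ have energy $4\pi m+\de_1^2$, where $0\le\de_1<1/24$.
There are $s=s(u)>0$ and $\al=\al(u)\in\R/2\pi\Z$, depending continuously
on $u$, such that
\begin{itemize}
\item[(a)] $\norm{u-Q^{s,\al}}_\infty\le6\de_1$ and
  $\norm{u-Q^{s,\al}}_{\dot H^1}\le C_0\de_1$;
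\item[(b)] $\norm{g}_4\le C(\norm{W}_4+s^{-1/2})$;
\item[(c)] $s\norm{u}_{\dot H^2}>C_1$, if $u\in\dot H^2$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: the parameters.} Put
\[
  M(r):=m\int_0^r(v_1^2+v_2^2)\,\frac{d\rho}{\rho}.
\]
The third component of \eqref{eq:W} reads $(v_3)_r=M_r+W_3$. Also
$|W_3|=|W\cdot(\hk-v_3v)|\le|W|(v_1^2+v_2^2)^{1/2}$. Integrating from $0$,
we get from \eqref{eq:bog} and the Cauchy--Schwarz inequality
\begin{equation}
\label{eq:M}
  |1+v_3(r)-M(r)|\le\de_1M(r)^{1/2}.
\end{equation}
Letting $r\to\infty$ shows that $M(\infty)>1$. So there is an $s$ with
\[
  M(s)=1 .
\]
By \eqref{eq:M}, $|v_3(s)|\le\de_1$. Hence $M_r(s)>0$, and since $M$ is
nondecreasing, $s$ is unique. We set $\al:=\arg(v_1+iv_2)(s)$.

Suppose $u^{(j)}\to u$ in $\dot H^1$. Then
$w:=R(v^{(j)}-v)$ satisfies $\norm{w_r}_2+\norm{w/r}_2\to0$. So
$M^{(j)}\to M$ uniformly, and $w\to0$ uniformly because
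$\norm{w}_\infty^2\le C\norm{w_r}_2\norm{w/r}_2$. As $M-1$ changes sign
strictly at $s$, we get $s(u^{(j)})\to s(u)$, and then
$\al(u^{(j)})\to\al(u)$.

Statements (a)--(c) are invariant under scaling and rotation. Replacing
$v(r)$ by $e^{-\al R}v(sr)$, we may assume $s=1$ and $\al=0$. Then
$\xi:=v-h$ satisfies $|\xi(1)|\le2|v_3(1)|\le2\de_1$.

\medskip
{\bf Step 2: a pointwise bound for $\xi$.} Let $\mu(r):=\min(r,1/r)$. We
claim that for all $r>0$,
\begin{equation}
\label{eq:pointwise1}
  |\xi(r)|\le4\de_1\,\mu(r)^{3/4}
  +2\int_0^\infty\mu(\rho/r)^{3/4}\,|W(\rho)|\,d\rho .
\end{equation}
Subtracting $h_r=\frac mr(\hk-h_3h)$ from \eqref{eq:W} gives
\begin{equation}
\label{eq:xi}
  \xi_r=W-\frac mr(v_3v-h_3h).
\end{equation}
Because $v$ and $h$ are unit vectors,
\[
  (v_3v-h_3h)\cdot\xi=(v_3+h_3)(1-v\cdot h)
  =\big(h_3+\tfrac12\xi_3\big)|\xi|^2 .
\]
Since $(h_1)_r=-\frac mrh_3h_1$, the locally absolutely continuous
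function $z:=|\xi|/h_1$ therefore satisfies
\[
  |z_r|\le\frac{m}{2r}|\xi|\,z+\frac{|W|}{h_1}
  \qquad\text{almost everywhere.}
\]
Let $J\subset(0,\infty)$ be the largest open interval containing $1$ on
which $|\xi|<1/2$. For $r\in J$, on either side of $1$, Gronwall's
inequality gives
\[
  z(r)\le2\de_1\,\mu(r)^{-m/4}
  +\Big|\int_1^r\mu(\rho/r)^{-m/4}\,\frac{|W(\rho)|}{h_1(\rho)}\,d\rho\Big| .
\]
Now $\mu^m\le h_1\le2\mu^m$, so $h_1(r)/h_1(\rho)\le2\mu(\rho/r)^m$ for
$\rho$ between $1$ and $r$. Multiplying by $h_1(r)$ and using
$\mu^{3m/4}\le\mu^{3/4}$, we obtain \eqref{eq:pointwise1} on $J$.

By \eqref{eq:bog}, Cauchy--Schwarz and
$\int_0^\infty\mu(\rho)^{3/2}d\rho/\rho=4/3$, the right side of
\eqref{eq:pointwise1} is at most $6\de_1<1/4$. By continuity of $\xi$,
this forces $J=(0,\infty)$. We have proved the claim and the first half
of (a).

\medskip
{\bf Step 3: proof of (a) and (b).} Divide \eqref{eq:pointwise1} by $r$
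and substitute $\rho=\lambda r$. For $p=2$ and $p=4$ we have
$\mu(r)^{3/4}/r\in L^p(\R^2)$ and
$\int_0^\infty\mu(\lambda)^{3/4}\lambda^{-2/p}d\lambda<\infty$. Thus
\eqref{eq:mink} gives
\[
  \norm{\xi/r}_p\le C(\de_1+\norm{W}_p),\qquad p=2,4 .
\]
By \eqref{eq:xi}, $|\nabla(e^{m\theta R}\xi)|\le|W|+3m|\xi|/r$. As
$\norm{W}_2=\sqrt2\,\de_1$, the case $p=2$ completes (a). The case $p=4$
gives (b), since $|h+\hk|/r\le2\min(1,1/r)$ belongs to $L^4(\R^2)$.

\medskip
{\bf Step 4: proof of (c).} Differentiating $|u|^2=1$ twice gives
\begin{equation}
\label{eq:normal}
  |\nabla u|^2=-u\cdot\Delta u .
\end{equation}
Since $|v(1)+\hk|^2=2(1+v_3(1))>1$, H\"older's inequality yields
\[
  1<\int_0^1|v_r|\,dr\le C\norm{\nabla u}_4\le C\norm{\Delta u}_2^{1/2}.
  \qedhere
\]
\end{proof}

\section{Regularity vs.\ collapse}
\label{sec:flow}

Let $u$ be a solution as in Theorem~\ref{thm:main}, with $\de\le1/(24m)$.
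Put $s(t):=s(u(t))$, and let $\al(t)$ be a continuous real-valued lift of
$\al(u(t))$. Theorem~\ref{thm:maps} gives \eqref{eq:close} and the lower
bound on $s(t)$. Only \eqref{eq:collapse} is left to prove.

In Section~\ref{sec:lemmas} we express $W$ in a suitable orthonormal frame
of $T_v\Sp^2$. This produces a complex function $q(r,t)$ with $|q|=|W|$,
such that $\tq:=e^{i(m+1)\theta}q$ solves
\begin{equation}
\label{eq:nls}
  i\tq_t+\Delta\tq=V\tq,\qquad
  V:=-\frac{m|v+\hk|^2}{r^2}-\frac{|q|^2}{2}
  +\int_r^\infty\Phi\,\frac{d\rho}{\rho},
\end{equation}
away from $x=0$ (Lemma~\ref{lem:nls}). Here
\[
  \Phi:=|v_r|^2-\frac{m^2}{r^2}(1-v_3^2).
\]
Moreover, for almost every $t$ we have $\tq(t)\in H^1(\R^2)$ and
\begin{equation}
\label{eq:compare}
  \norm{\nabla\tq}_2\le C\norm{u}_{\dot H^2},\qquad
  \norm{u}_{\dot H^2}\le C\big(\norm{\nabla\tq}_2+s^{-1}\big)
\end{equation}
(Lemma~\ref{lem:compare}). In particular
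$\tq\in L^\infty_\loc([0,T);H^1)$. The estimate we need is the following.

\begin{lemma}
\label{lem:main}
If $\de$ is small enough then, after a change on a null set of times,
$\tq\in C([0,T);H^1)$ and
\[
  \norm{\nabla\tq(t)}_2\le C\norm{\nabla\tq(0)}_2
  \exp\Big(C\int_0^t\frac{d\tau}{s(\tau)^2}\Big),\qquad 0\le t<T .
\]
\end{lemma}

\noindent
{\bf End of the proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:main}, every term in \eqref{eq:compare} is continuous in
$t$. So \eqref{eq:compare} holds for all $t\in[0,T)$, and with the lemma
it gives \eqref{eq:growth}. If \eqref{eq:collapse} fails, the positive
continuous function $s$ has a positive lower bound on $[0,T)$. If also
$T<\infty$, then \eqref{eq:growth} shows that $\norm{u(t)}_{\dot H^2}$ is
bounded. \qed

\medskip\noindent
{\bf Proof of Lemma~\ref{lem:main}.}

{\bf Step 1: a pointwise bound for $\nabla(V\tq)$.}
By \eqref{eq:gradg}, $|v_r|\le Cg$ and $|\Phi|\le Cg^2$. Differentiating
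the three terms of $V$, we find
\[
  |V_r|\le\frac{2m|v+\hk|\,|v_r|}{r^2}+\frac{2m|v+\hk|^2}{r^3}
  +|q|\,|q_r|+\frac{|\Phi|}{r}
  \le\frac{Cg^2}{r}+g\,|q_r| .
\]
The factor $1/r$ is harmless, because $\tq$ has nonzero angular momentum:
\begin{equation}
\label{eq:gradq}
  |\nabla\tq|^2=|q_r|^2+(m+1)^2\frac{|q|^2}{r^2}.
\end{equation}
Indeed, since $|q|\le g$, we get $|V_r\,q|\le C_2\,g^2|\nabla\tq|$ for a
constant $C_2$. Setting $G:=|V|+C_2\,g^2$, we conclude that
\begin{equation}
\label{eq:pointwise2}
  |V\tq|\le G\,|\tq|,\qquad|\nabla(V\tq)|\le G\,|\nabla\tq| .
\end{equation}
The last term of $V$ equals
$\int_1^\infty\Phi(\lambda r)\,d\lambda/\lambda$, so \eqref{eq:mink} gives
$\norm{G}_p\le C\norm{g}_{2p}^2$ for $p=2,4$. In particular, by
Theorem~\ref{thm:maps}(b),
\begin{equation}
\label{eq:G}
  \norm{G}_2^2\le C\big(\norm{\tq}_4^4+s^{-2}\big).
\end{equation}

\medskip
{\bf Step 2: the Strichartz estimate applies.}
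We use the following standard result \cite[Section 2.3]{C}. Let
$I=[t_0,t_1]$, and let $f\in L^\infty(I;L^2(\R^2))$, with values in $\C$
or $\C^2$, be such that the distribution $if_t+\Delta f$ lies in
$L^{4/3}(\R^2\times I)$. Then $f$ is given by Duhamel's formula, it has a
representative in $C(I;L^2)$, and
\begin{equation}
\label{eq:strich}
  \norm{f}_{L^\infty(I;L^2)}+\norm{f}_{L^4(\R^2\times I)}
  \le K\big(\norm{f(t_0)}_2
  +\norm{if_t+\Delta f}_{L^{4/3}(\R^2\times I)}\big),
\end{equation}
with an absolute constant $K\ge1$.

Let $I\subset[0,T)$. We have
$|v+\hk|/r\le\int_0^1|v_r(\lambda r)|\,d\lambda$, so \eqref{eq:mink} and
Sobolev's inequality give
$\norm{g}_p\le C\norm{\nabla u}_p\le C\norm{\nabla u}_{H^1}$ for $p=4,8$.
Hence $G\in L^\infty(I;L^2\cap L^4)$. By \eqref{eq:pointwise2} and
H\"older's inequality,
\[
  V\tq\in L^\infty\big(I;L^2\cap W^{1,4/3}(\R^2)\big);
\]
recall that $W^{1,p}(\R^2\setminus\{0\})=W^{1,p}(\R^2)$. Since
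$C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, the weak form of
\eqref{eq:nls} now extends across $x=0$. So \eqref{eq:strich} applies both
to $f=\tq$ and to $f=\nabla\tq$. In particular $\tq\in C(I;H^1)$, and both
functions belong to $L^4(\R^2\times I)$.

\medskip
{\bf Step 3: counting intervals.}
Suppose that
\begin{equation}
\label{eq:small}
  \norm{G}_{L^2(\R^2\times I)}\le\frac1{2K}.
\end{equation}
For $f=\tq$ and $f=\nabla\tq$, \eqref{eq:pointwise2} says that
$|if_t+\Delta f|\le G|f|$. By H\"older's inequality, the last term of
\eqref{eq:strich} can then be absorbed on the left:
\begin{equation}
\label{eq:step}
  \norm{f}_{L^\infty(I;L^2)}+\norm{f}_{L^4(\R^2\times I)}
  \le2K\norm{f(t_0)}_2 .
\end{equation}
Conservation of energy gives $\norm{\tq(t_0)}_2=\sqrt2\,\de_1$. So if
equality holds in \eqref{eq:small}, then \eqref{eq:G} and \eqref{eq:step}
with $f=\tq$ yield
\[
  \frac1{4K^2}\le C\de^4+C\int_I\frac{d\tau}{s(\tau)^2}.
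\]
We fix $\de$ so small that this implies $\int_Is^{-2}d\tau\ge c$.

Now cut $[0,t]$ into consecutive intervals on which \eqref{eq:small}
holds, with equality on all but possibly the last. There are at most
$1+c^{-1}\int_0^ts^{-2}d\tau$ of them. By \eqref{eq:step} with
$f=\nabla\tq$, the norm $\norm{\nabla\tq}_2$ grows by a factor of at most
$2K$ across each one. This proves the lemma. \qed

\section{Technical lemmas}
\label{sec:lemmas}

It remains to construct $q$ and to verify \eqref{eq:nls} and
\eqref{eq:compare}. The solution $u$ and the functions $s,\al$ are those
of Section~\ref{sec:flow}.

\subsection{The equation for $q$}

The computation below is the usual one \cite{CSU,GKT,GNT,BT}. We obtain
the frame from the Poincar\'e lemma, which spares us from differentiating
parallel transport in time.

Let $\Omega:=(0,\infty)\times(0,T)$, with coordinates $(r,t)$. Our
hypotheses and \eqref{eq:flow} give $v_t,v_{rr}\in L^2_\loc(\Omega)$ and,
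by the one-dimensional Sobolev inequality,
$v_r\in L^\infty_\loc(\Omega)$. Since $R^2v=v_3\hk-v$, the equation reads
\begin{equation}
\label{eq:v}
  v_t=v\times\Big(v_{rr}+\frac{v_r}{r}+\frac{m^2}{r^2}v_3\hk\Big).
\end{equation}
We extend the dot product bilinearly to $\C^3$. For
$X,Y\in H^1_\loc(\Omega;\C^3)$, smooth approximation shows that
\begin{equation}
\label{eq:curl}
  (X_r\cdot Y)_t-(X_t\cdot Y)_r=X_r\cdot Y_t-X_t\cdot Y_r
\end{equation}
as distributions.

\begin{lemma}
\label{lem:nls}
There is a function $q:\Omega\to\C$, with $q,q_r\in L^2_\loc(\Omega)$,
such that
\begin{equation}
\label{eq:qfacts}
  |q|=|W|,\qquad|q_r|\le|W_r|,\qquad
  \Big|q_r+\frac{1-mv_3}{r}\,q\Big|=|u\times\Delta u|
\end{equation}
almost everywhere, and \eqref{eq:nls} holds in the sense of distributions
on $(\R^2\setminus\{0\})\times(0,T)$.
\end{lemma}

\begin{proof}
{\bf Step 1: the frame.} Choose a smooth function $\beta(t)$ with
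$|\beta-\al|\le1/4$, and let $n(t):=e^{\beta(t)R}(0,1,0)^T$. By
Theorem~\ref{thm:maps}(a),
$|n\cdot v|\le|\beta-\al|+6\de_1\le1/2$. Hence
\[
  X:=\frac{n\times v}{|n\times v|},\qquad Y:=v\times X
\]
belong to $H^1_\loc(\Omega)$ and form an orthonormal frame of $T_v\Sp^2$.
For this pair, only the components along $v$ contribute to the right side
of \eqref{eq:curl}, which therefore equals
$(v_r\cdot X)(v_t\cdot Y)-(v_t\cdot X)(v_r\cdot Y)=(v\times v_r)\cdot v_t$.
By \eqref{eq:v},
\[
  (v\times v_r)\cdot v_t
  =v_r\cdot\Big(v_{rr}+\frac{v_r}{r}+\frac{m^2}{r^2}v_3\hk\Big)
  =\frac{(r^2\Phi)_r}{2r^2}=-N_r,
\]
where
\[
  N:=-\frac\Phi2+\int_r^\infty\Phi\,\frac{d\rho}{\rho}
  \ \in L^\infty_\loc(\Omega).
\]
Thus $(X_r\cdot Y)_t=(X_t\cdot Y-N)_r$. By the Poincar\'e lemma there is a
real $\phi\in H^1_\loc(\Omega)$ with $\phi_r=X_r\cdot Y$ and
$\phi_t=X_t\cdot Y-N$. Then $E:=e^{i\phi}(X+iY)\in H^1_\loc(\Omega)$
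satisfies
\begin{equation}
\label{eq:E}
  E_r=-(v_r\cdot E)\,v,\qquad E_t=-(v_t\cdot E)\,v-iNE .
\end{equation}
Note also that for $\eta\in\R^3$,
\begin{equation}
\label{eq:coord}
  |\eta\cdot E|=|v\times\eta|,\qquad(v\times\eta)\cdot E=i\,\eta\cdot E .
\end{equation}

\medskip
{\bf Step 2: the equation.} Define
\[
  a:=v_r\cdot E,\qquad b:=\frac mr\,\hk\cdot E,\qquad
  \psi:=v_t\cdot E,\qquad q:=W\cdot E=a-b .
\]
From \eqref{eq:E}, and from \eqref{eq:curl} for the pair $v,E$, we get
\[
  (rb)_r=-mv_3a,\qquad b_t+iNb=-\frac{mv_3}{r}\psi,\qquad
  a_t+iNa=\psi_r .
\]
Moreover $a_r=v_{rr}\cdot E$ and $q_r=W_r\cdot E$, because $v_r$ and $W$
are orthogonal to $v$. So \eqref{eq:v}, \eqref{eq:coord} and the formula
for $(rb)_r$ give
\[
  \psi=i\Big(a_r+\frac ar+\frac{mv_3}{r}\,b\Big)
  =i\Big(q_r+\frac{1-mv_3}{r}\,q\Big).
\]
All of \eqref{eq:qfacts} now follows from \eqref{eq:coord}. Subtracting
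the equation for $b_t$ from that for $a_t$, we find
\[
  q_t+iNq=\Big(\pd_r+\frac{mv_3}{r}\Big)\psi
  =i\Big(q_{rr}+\frac{q_r}{r}-\frac{(1-mv_3)^2}{r^2}\,q
  -\frac{m(v_3)_r}{r}\,q\Big).
\]
By \eqref{eq:density},
$\frac mr(v_3)_r-\frac12\Phi=\frac{m^2}{r^2}(1-v_3^2)-\frac12|q|^2$. Also
\[
  (1-mv_3)^2+m^2(1-v_3^2)=(m+1)^2-m|v+\hk|^2 .
\]
The equation therefore becomes
\[
  iq_t+q_{rr}+\frac{q_r}{r}-\frac{(m+1)^2}{r^2}\,q=Vq,
\]
which is \eqref{eq:nls} in polar coordinates.
\end{proof}

\subsection{Comparison of $q$ with $u$}

\begin{lemma}
\label{lem:compare}
For almost every $t$, $\tq(t)\in H^1(\R^2)$ and \eqref{eq:compare} holds.
\end{lemma}

\begin{proof}
We have $e^{m\theta R}W=u_r-u\times u_\theta/r$. Here $u_r$ and
$u_\theta/r$ are derivatives of $u$ along unit vectors that do not depend
on $r$. So by \eqref{eq:normal},
\[
  |q_r|\le|W_r|\le2|\nabla^2u|+|\nabla u|^2\le C|\nabla^2u| .
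\]
For $r\le s$, Theorem~\ref{thm:maps}(a) gives $v_3\le6\de_1$, and so
$1-mv_3\ge1/2$. Using the last identity of \eqref{eq:qfacts} in that
region, we find that almost everywhere
\[
  \frac{|q|}{r}\le C|\nabla^2u|+\frac{|q|}{s}.
\]
Since $\norm{q}_2\le1$, and $s^{-1}\le C\norm{u}_{\dot H^2}$ by
Theorem~\ref{thm:maps}(c), it follows from \eqref{eq:gradq} that
$\tq\in H^1(\R^2\setminus\{0\})=H^1(\R^2)$ and
$\norm{\nabla\tq}_2\le C\norm{u}_{\dot H^2}$.

Conversely, \eqref{eq:qfacts}, \eqref{eq:gradq}, \eqref{eq:normal} and
\eqref{eq:gradg} give
\[
  |\Delta u|\le|u\times\Delta u|+|u\cdot\Delta u|
  \le C\big(|\nabla\tq|+g^2\big).
\]
By Theorem~\ref{thm:maps}(b) and Ladyzhenskaya's inequality
$\norm{\tq}_4^2\le C\norm{\tq}_2\norm{\nabla\tq}_2$, we conclude that
$\norm{u}_{\dot H^2}=\norm{\Delta u}_2\le C(\norm{\nabla\tq}_2+s^{-1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig and D. Tataru,
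Equivariant Schr\"odinger maps in two spatial dimensions.
{\it Duke Math. J.} 162 (2013), 1967--2025.

\bibitem{BPT} I. Bejenaru, M. Pillai and D. Tataru,
Near soliton evolution for $2$-equivariant Schr\"odinger maps in two space
dimensions. arXiv:2408.16973.

\bibitem{BT} I. Bejenaru and D. Tataru,
Near soliton evolution for equivariant Schr\"odinger maps in two spatial
dimensions. {\it Mem. Amer. Math. Soc.} 228 (2014), no. 1069.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon,
A quantitative description of skyrmions in ultrathin ferromagnetic films
and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\Sp^2$.
{\it Arch. Ration. Mech. Anal.} 239 (2021), 219--299.

\bibitem{C} T. Cazenave, {\it Semilinear Schr\"odinger Equations.}
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CSU} N.-H. Chang, J. Shatah and K. Uhlenbeck,
Schr\"odinger maps. {\it Comm. Pure Appl. Math.} 53 (2000), 590--602.

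\bibitem{DS} B. Dodson and P. Smith,
A controlling norm for energy-critical Schr\"odinger maps.
arXiv:1302.3879.

\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai,
Schr\"odinger flow near harmonic maps.
{\it Comm. Pure Appl. Math.} 60 (2007), 463--499; arXiv:math/0504497.

\bibitem{GKT2} S. Gustafson, K. Kang and T.-P. Tsai,
Asymptotic stability of harmonic maps under the Schr\"odinger flow.
{\it Duke Math. J.} 145 (2008), 537--583.

\bibitem{GK} S. Gustafson and E. Koo,
Global well-posedness for 2D radial Schr\"odinger maps into the sphere.
arXiv:1105.5659.

\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai,
Asymptotic stability, concentration, and oscillation in harmonic map
heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\R^2$.
{\it Comm. Math. Phys.} 300 (2010), 205--242.

\bibitem{HZ} J. Hirsch and K. Zemas,
A note on a rigidity estimate for degree $\pm1$ conformal maps on $\Sp^2$.
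arXiv:2103.05390.

\bibitem{MRR} F. Merle, P. Rapha\"el and I. Rodnianski,
Blowup dynamics for smooth data equivariant solutions to the critical
Schr\"odinger map problem. {\it Invent. Math.} 193 (2013), 249--365.

\bibitem{P} G. Perelman,
Blow up dynamics for equivariant critical Schr\"odinger maps.
{\it Comm. Math. Phys.} 330 (2014), 69--105.

\bibitem{T} P. M. Topping,
A rigidity estimate for maps from $S^2$ to $S^2$ via the harmonic map flow.
arXiv:2009.10459.

\end{thebibliography}

\end{document}
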